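\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\re}{\sim_R}
\newcommand{\nto}{\nrightarrow}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Ramsey equivalence by a single recolouring]{Ramsey equivalence of $K_n$ and $K_n+K_{n-1}$ by a single recolouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bloom and Liebenau showed that $K_n$ and $K_n+K_{n-1}$ have the same Ramsey graphs whenever $n\geq 4$. We give a self-contained, one-page proof of their theorem. It consists of one explicit recolouring, which turns any red-blue colouring with no monochromatic $K_n+K_{n-1}$ into one with no monochromatic $K_n$.
\end{abstract}
\maketitle

For graphs $G$ and $H$, write $G\to H$, and call $G$ Ramsey for $H$, if the edges of $G$ cannot be coloured red and blue without creating a monochromatic $H$. Two graphs $H_1$ and $H_2$ are Ramsey equivalent, in symbols $H_1\re H_2$, when exactly the same graphs are Ramsey for both.

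This notion is due to Szab\'o, Zumstein, and Z\"urcher \cite{SZZ}, and much of the work on it concerns cliques. Fox, Grinshpun, Liebenau, Person, and Szab\'o \cite{FGLPS} proved that a graph equivalent to $K_n$ must be a disjoint union $K_n+H$ in which $H$ contains no $K_n$. In the other direction, it was proved in \cite{SZZ} that one may take $H=K_{n-2}$ for $n\geq4$, and conjectured that one may take $H=K_{n-1}$ for large $n$. Bloom and Liebenau \cite{BL} confirmed this, and the purpose of this note is to give a simpler proof of their result.

\begin{theorem}[\cite{BL}]\label{thm:main}
If $n\geq 4$ then
\[K_n\re K_n+K_{n-1}.\]
\end{theorem}

There is no room for a second copy of $K_{n-1}$ here \cite{FGLPS}. For three or more colours Reding \cite{Re} found a short proof of the analogous statement (see also \cite{CLR}), but his argument needs the additional colours.

Like the arguments of \cite{SZZ} and \cite{BL}, ours starts from a colouring with no monochromatic $K_n+K_{n-1}$ and alters it near a few vertices. The proof in \cite{BL} uses four different recolourings. It establishes a stability lemma, by means of an auxiliary graph on nine vertices, and then shows in turn that a counterexample has a $K_n$ of each colour, has no monochromatic $K_{n+1}$, and has no two monochromatic copies of $K_n$ with exactly two common vertices. This yields, for each colour, a set of at most $n-2$ vertices, such that the two sets together meet every monochromatic $K_n$, and a last recolouring around these sets finishes the proof.

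Our recolouring is modelled on that last one, and the device of colouring some edges according to a second clique has a precursor in the proof of Lemma~2 of \cite{BL} (in the numbering of the arXiv version). The new point is to allow sets of $n-1$ vertices, which are trivial to find, and to pay for the extra vertex by assigning to it a different clique from the one assigned to the others. All four preparatory lemmas then become unnecessary.

Theorem~\ref{thm:main} fails for $n=3$, as $K_6$ is Ramsey for $K_3$ but not for $K_3+K_2$. Bodkin and Szab\'o showed that every counterexample contains this one; a proof appears in \cite{BL}.

\begin{theorem}[Bodkin and Szab\'o]\label{thm:triangle}
Every graph which is Ramsey for $K_3$ but not for $K_3+K_2$ contains $K_6$.
\end{theorem}

We give a short proof of this as well. It plays no part in the proof of Theorem~\ref{thm:main}.

\medskip
\noindent
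{\bf Notation.} Graphs are finite and simple, and $+$ denotes vertex-disjoint union. Unless stated otherwise, a colouring is a red-blue colouring of edges. We identify a clique with its vertex set, and write $G\sm X$ for the graph obtained from $G$ by deleting the vertices in $X$.

\medskip
\noindent
{\bf Structure of the paper.} Section~\ref{sec:cover} selects the vertices at which we recolour, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:triangle} is proved in Section~\ref{sec:triangle}, and Section~\ref{sec:remarks} contains two closing comments.

\section{Covering the cliques of one colour}\label{sec:cover}

The following observation is all the preparation we need. The cliques $A_i$ in it need not be distinct, and $x_i$ need not belong to $A_i$.

\begin{lemma}\label{lem:cover}
Let $n\geq 3$, and let $G$ be coloured with no red $K_n+K_{n-1}$. Then there are a set $X=\{x_1,\dots,x_k\}$ of $k$ vertices, where $0\leq k\leq n-1$, and red copies $A_1,\dots,A_k$ of $K_n$, such that
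\begin{enumerate}
\item $G\sm X$ contains no red $K_n$, and
\item $A_1\cap A_i\se X$ for $2\leq i\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there is no red $K_n$, take $k=0$. If there is exactly one, take $k=1$, call this clique $A_1$, and let $x_1$ be any of its vertices.

Otherwise, choose distinct red copies $A_1$ and $A$ of $K_n$ and a vertex $a\in A\sm A_1$. Put $X=A\sm\{a\}$, in any order, and $A_2=\dots=A_{n-1}=A$. Then (2) holds because $a\notin A_1$. A red $K_n$ in $G\sm X$ would contain a red $K_{n-1}$ avoiding $a$, and hence disjoint from $A$, so (1) holds too.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A graph which is Ramsey for $K_n+K_{n-1}$ is certainly Ramsey for $K_n$. For the converse, let $G$ be coloured with no monochromatic $K_n+K_{n-1}$. We shall recolour $G$ so that it has no monochromatic $K_n$.

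Apply Lemma~\ref{lem:cover} to $G$, obtaining $X=\{x_1,\dots,x_k\}$ and red cliques $A_1,\dots,A_k$. Apply it again to $G\sm X$, with the colours exchanged, obtaining $Y=\{y_1,\dots,y_\ell\}$ and blue cliques $B_1,\dots,B_\ell$. Let $Z$ be the set of vertices outside $X\cup Y$. Then $Z$ contains no monochromatic $K_n$, and
\begin{equation}\label{eq:disjoint}
A_1\cap A_i\cap Z=B_1\cap B_j\cap Z=\emptyset\qquad(2\leq i\leq k,\ 2\leq j\leq \ell).\tag{$*$}
\end{equation}
Leave the edges inside $Z$ as they are, and recolour the other edges of $G$ as follows.
\begin{itemize}
\item[(a)] Edges inside $X$ are blue, and edges inside $Y$ are red.
\item[(b)] An edge $x_iz$ with $z\in Z$ is blue if $z\in A_i$, and red otherwise.
\item[(c)] An edge $y_jz$ with $z\in Z$ is red if $z\in B_j$, and blue otherwise.
\item[(d)] An edge $x_iy_j$ is red if $i+j$ is even, and blue otherwise.
\end{itemize}
Suppose that $K$ is a blue $K_n$ in the new colouring. By (a) we have $\abs{K\cap Y}\leq 1$.

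Assume first that $K$ avoids $X$. Since $K\not\se Z$, it consists of one vertex $y_j$ and a blue $K_{n-1}$ inside $Z$, which by (c) is disjoint from $B_j$. This gives a blue $K_n+K_{n-1}$ in the original colouring, a contradiction.

Hence $K$ contains some vertex of $X$. By (b), $K\cap Z\se A_i$ for every $x_i\in K$. The edges inside $A_i\cap Z$ are still red, so $\abs{K\cap Z}\leq 1$, and therefore $\abs{K\cap X}\geq n-2\geq 2$. In particular $K$ contains some $x_i$ with $i\geq2$, so by \eqref{eq:disjoint} it cannot contain both $x_1$ and a vertex of $Z$. Thus
\[
\abs{K\cap Y}\leq 1,\qquad \abs{K\cap(Z\cup\{x_1\})}\leq 1,\qquad \abs{K\cap (X\sm\{x_1\})}\leq n-2.
\]
As $\abs{K}=n$, equality holds in all three. So $K$ contains a vertex $y_j$ and all of $x_2,\dots,x_{n-1}$, which include $x_2$ and $x_3$ because $n\geq4$. By (d), one of the edges $x_2y_j$ and $x_3y_j$ is red, a contradiction.

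A red $K_n$ is excluded by the same argument, on exchanging red with blue, $X$ with $Y$, and the $A_i$ with the $B_j$; in the last step, one of $x_iy_2$ and $x_iy_3$ is blue by (d). Hence $G\nto K_n$.
\end{proof}

\section{The case of triangles}\label{sec:triangle}

When both colours contain a triangle we argue through the chromatic number $\chi$, as is done for three colours in \cite{Re,CLR}. We use the standard fact that $G\to K_3$ implies $\chi(G)\geq6$. Indeed, a proper vertex colouring of $G$ with five colours is a homomorphism to $K_5$, along which we can pull back the colouring of $K_5$ by a red and a blue pentagon.

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Suppose that $G\to K_3$, that $G$ contains no $K_6$, and that $G$ is coloured with no monochromatic $K_3+K_2$.

Assume first that one colour, say blue, contains no triangle. Take $X$ from Lemma~\ref{lem:cover} with $n=3$, let $Y=\emptyset$, let $Z$ be the set of remaining vertices, and recolour by (a) and (b). Any monochromatic triangle now meets $X$. A red one would consist of some $x_i$ and a red edge in $Z\sm A_i$, giving a red $K_3+K_2$ in the original colouring. A blue one has at most one vertex in $Z$, as before, so it would consist of $x_1$, $x_2$ and a vertex of $A_1\cap A_2\cap Z=\emptyset$. This contradicts $G\to K_3$.

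So there are a red triangle $A$ and a blue triangle $B$; put $S=A\cup B$. Every red edge meets $A$ and every blue edge meets $B$, so $G\sm S$ has no edges. Since $\chi(G)\geq 6$, it follows that $\chi(G[S])\geq5$. On the other hand $G[S]$ has a proper vertex colouring with five colours, as $\abs{S}\leq6$ and $G$ has no $K_6$. This cannot extend to $G$, so some vertex $w\notin S$ has at least five neighbours in $S$. If $\abs{S}=5$ then $S$ is a clique and $S\cup\{w\}$ is a $K_6$. Hence $A$ and $B$ are disjoint.

By symmetry we may assume that $B=\{b,b',c\}$ and that $w$ is adjacent to $b$, $b'$ and all of $A$. The edges from $w$ to $A$ avoid $B$, so they are red, and likewise $wb$ and $wb'$ are blue. No $a\in A$ is adjacent to $c$, since the edge $ac$ would be disjoint both from the red triangle $(A\sm\{a\})\cup\{w\}$ and from the blue triangle $\{w,b,b'\}$. Also, $A\cup\{w,b,b'\}$ is not a $K_6$, so some $a\in A$ is not adjacent to one of $b$ and $b'$, say $b$. For any $a'\in A\sm\{a\}$, the pairs $ab$ and $a'c$ are then disjoint non-edges in $S$. This gives $\chi(G[S])\leq4$, a contradiction.
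\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof of Theorem~\ref{thm:main} is constructive and local. Given a colouring with no monochromatic $K_n+K_{n-1}$, one only has to find up to two copies of $K_n$ in each colour, and every edge that is changed is incident with a fixed set of at most $2n-2$ vertices.

The theorem also carries over to any larger number of colours, by a result of Axenovich, Rollin, and Ueckerdt \cite{ARU}: if $H_1\se H_2$ and $H_1\re H_2$, then $H_1$ and $H_2$ have the same Ramsey graphs for $q$ colours, for every $q\geq3$.

\end{document}
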